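\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\GL}{\mathrm{GL}}
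\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}

\title{Hilbert newform congruences of local origin at small and ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\neq\Q$ be a totally real field. We give necessary and sufficient conditions for a Hilbert Eisenstein series of parallel weight $k\geq3$ and level $\m$ to be congruent to a newform of level $\m\n$ with the same character, where $\n$ is squarefree. The residue characteristic is prime to the level, but it may be $2$, smaller than the weight, or ramified in $F$. One explicit configuration is excluded from the sufficiency, and we show by example that the criterion can fail there. We also determine the exact modulus of the congruence between the Eisenstein series and the space of cusp forms, at every prime not dividing the level and with no exclusions.
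\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's congruence $\tau(n)\equiv\sigma_{11}(n)\bmod 691$ owes its modulus to the numerator of $\zeta(-11)$. Once a prime $p$ is admitted into the level, the Euler factor $1-p^k$ supplies further moduli, giving congruences of local origin \cite{DF}. Billerey and Menares \cite{BM} conjectured that, for $l>k+1$, simple divisibilities decide whether a newform of given squarefree level satisfies such a congruence modulo $l$. Results in this direction appear in \cite{BM,Deo,FR1,KM}.

Over a totally real field $F$ of degree $d$, weight two was studied by Martin \cite{Martin}, and weight $k\geq3$ by Fretwell and Roberts \cite{FR}. The latter start from an Eisenstein series of squarefree level $\m$ and character $\phi$. They assume that $l>k+1$, that $l$ is unramified in $F$, and that the level $\m\p$ is ``small enough'', and they construct a congruent eigenform of level $\m\p$ whose character is congruent to $\phi$. Their main theorem gives two necessary conditions for a newform to satisfy the congruence. Its converse also assumes that a congruent $\m$-new form exists, and that $l$ divides neither $N(\p)+1$ nor a certain auxiliary integer.

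We remove all of these hypotheses, keep the character equal to $\phi$, and replace $\p$ by any squarefree ideal. The general result is Theorem \ref{thm:main}; here is the case of trivial characters. Let $w_k(F)$ be the largest integer $w$ such that $N(\q)^k\equiv1\bmod w$ for all primes $\q\nmid w$.

\begin{thm}\label{thm:intro}
Let $F\neq\Q$, let $k\geq4$ be even, let $\n\neq\OO$ be squarefree, and let $l$ be any prime not dividing $N(\n)$. Suppose that some newform $f$ of weight $k$, level $\n$ and trivial character satisfies
\[c(\q,f)\equiv1+N(\q)^{k-1}\bmod\Lambda\qquad\text{for all primes }\q\nmid\n,\]
where $\Lambda\mid l$. Then
\begin{enumerate}
\item $\ord_l\big(2^{-d}\zeta_F(1-k)\prod_{\p\mid\n}(1-N(\p)^k)\big)>0$,
\item $l\mid(1-N(\p)^k)(1-N(\p)^{k-2})$ for every $\p\mid\n$.
\end{enumerate}
Conversely, (1) and (2) imply that such a newform exists, except possibly when all of the following hold: $\n$ is prime, $\ord_l(N(\n)^k-1)=\ord_lw_k(F)$, and $F$ has a CM quadratic extension which contains $\mu_l$, is unramified at all finite places and is split above $l$.
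\end{thm}

The exception cannot be dropped. For $F=\Q(\sqrt6)$, $k=4$, $l=3$ and $N(\n)=2$, both conditions hold but there is no such newform (Proposition \ref{prop:example}).

Our second result, Theorem \ref{thm:modulus}, finds the exact modulus. For trivial characters and prime level it reads as follows.

\begin{thm}
Let $F$ be any totally real field, let $k\geq4$ be even, and put $\LL=2^{-d}\zeta_F(1-k)$. Let $l\nmid N(\p)$, and let $\mathbb T$ be the cuspidal Hecke algebra over $\Z_l$ of weight $k$, level $\p$ and trivial character. Let $I_u$ be the ideal generated by $T_\p-u$ and the $T_\q-1-N(\q)^{k-1}$ for $\q\neq\p$. Then
\[\mathbb T/I_{N(\p)^{k-1}}\cong\Z_l\big/\LL\,(N(\p)^k-1),\qquad
\mathbb T/I_1\cong\Z_l\big/\LL\gcd\big(w_k(F)(N(\p)-1),\,N(\p)^k-1\big).\]
In level one the corresponding quotient is $\Z_l/\LL\,w_k(F)$.
\end{thm}

Computations of this kind go back to Mazur \cite{Mazur}. For Hida families they are due to Ohta \cite{Ohta} over $\Q$, and to Shih \cite{Shih} over $F$ when $l$ is odd and unramified; see also \cite{BDS}. We correct constant terms as in Chai \cite{Chai} and Silliman \cite{Silliman}. The additional step is to decide exactly when Hasse invariants lift with a given character.

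Newforms are obtained by the level raising method of Ribet \cite{Ribet} and Taylor \cite{Taylor}. We apply it at an irreducible point of a Hida family, found by a dimension count of the kind used by Skinner and Wiles \cite{SW}. This requires a weak form of Ihara's lemma for Shimura curves. The idea of proving such a lemma by reducing the curve modulo $l$ is due to Diamond and Taylor \cite{DT}, and our bound on invariant differentials is as in \cite{Krish}. Dotto and Thorne \cite{DoTh} use residually reducible level raising in weight two, for odd $l$, in their work on modularity.

Section 2 fixes notation and Section 3 computes constant terms. Section 4 constructs cusp forms and Section 5 raises their level. The main theorems are proved in Section 6.

\section{Preliminaries}

\subsection{Hilbert modular forms}
We use the following notation.
\begin{itemize}
\item $F$ is totally real of degree $d$, with ring of integers $\OO$ and different $\mathfrak d$.
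\item $l$ is a prime and $\chi$ is the $l$-adic cyclotomic character. We fix $\mathbb C\cong\overline\Q_l$.
\item $R$ is the ring of integers of a sufficiently large finite extension of $\Q_l$. The maximal ideals of $R$ and $\overline\Z_l$ are both denoted $\Lambda$.
\item $\A$ is the ring of finite adeles of $F$ away from $l$, $G=\GL_2(\A)$, and $\OO_{(l)}=\OO\otimes\Z_{(l)}$. For $y\in\A^\times$, $N(y)$ is the norm of the associated ideal.
\end{itemize}

A form of parallel weight $k$ and level prime to $l$ is a function $f(z,g)$ on $\mathcal H^d\times G$, holomorphic in $z$ (including at the cusps) and right invariant under an open subgroup of $G$, with
\begin{equation}\label{eq:aut}
f(\gamma z,\gamma g)=N(\det\gamma)^{-1}N(\gamma_{21}z+\gamma_{22})^kf(z,g)\qquad(\gamma\in\GL_2^+(\OO_{(l)})).
\end{equation}
The group $G$ acts by right translation. The \emph{expansion of $f$ at $g$} is $\sum_\nu a_\nu(f,g)e^{2\pi i\mathrm{Tr}(\nu z)}$, and we put $C_f(g)=a_0(f,g)$. The space $M_k(\mathfrak N,\phi)$ consists of the $K_1(\mathfrak N)$-invariant forms with central character $\phi N^{k-2}$, and $S_k(\mathfrak N,\phi)$ is its cuspidal subspace. Shimura's coefficients \cite{Shimura} are
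\[c(\nu y\mathfrak d,f)=N(y)\,a_\nu(f,\diag(y,1)).\]
Write $S_k(\mathfrak N,\phi;R)$ for the lattice on which they lie in $R$. It is dual, by $(T,f)\mapsto c(\OO,Tf)$, to the $R$-algebra generated by all the $T_\q$.

On families of coefficients put $(U_\q c)(\cc)=c(\cc\q)$ and $(V_\q c)(\cc)=c(\cc\q^{-1})$. For $\q\nmid l$, the operator $V_\q$ is $N(\q)^{-1}$ times translation by $\diag(\varpi_\q^{-1},1)$.

For every $l$ we have the \emph{$q$-expansion principle} \cite{Rapoport,DP}: if the expansions of $f$ at all $\diag(y,1)$ have coefficients in $\overline\Z_l$, then so do its expansions at all $g\in G$. We then call $f$ integral.

A newform $f$ has a Galois representation $\rho_f$, in which $\Frob_\q$ has trace $c(\q,f)$ and determinant $\phi(\q)N(\q)^{k-1}$ for $\q\nmid l\mathfrak N$. Suppose that $\p\nmid l$ exactly divides $\mathfrak N$ and that $\phi$ is unramified at $\p$. Then a lift of $\Frob_\p$ has eigenvalues $c(\p,f)$ and $N(\p)c(\p,f)$, and $c(\p,f)^2=\phi(\p)N(\p)^{k-2}$ \cite{Car2,Taylor}.

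\subsection{Hilbert Eisenstein series}
Fix $k\geq3$ and primitive narrow ray class characters $\eta,\psi$ with coprime conductors $\mathfrak a,\mathfrak b$, such that $\phi=\eta\psi$ has sign $(-1)^k$ at each real place. Put $\m=\mathfrak{ab}$. Let $\n$ be squarefree and prime to $\m$, and assume that $l\nmid N(\m\n)$. The Eisenstein series $E=E_k(\eta,\psi)\in M_k(\m,\phi)$ is a normalised eigenform with
\[c(\q,E)=\eta(\q)+\psi(\q)N(\q)^{k-1}.\]
As in \cite{FR}, a normalised eigenform $f$ \emph{satisfies the congruence} if $c(\q,f)\equiv c(\q,E)\bmod\Lambda$ for all primes $\q\nmid\m\n$. This includes the primes above $l$, so $f$ is then ordinary. Put
\[\LL=2^{-d}L(\eta^{-1}\psi,1-k),\qquad\theta=\eta^{-1}\psi N^k,\qquad\w=\big(\theta(\q)-1:\q\nmid l\m\big)\subseteq R.\]
For each $\p\mid\n$ choose $\delta_\p\in\{\eta(\p),\psi(\p)N(\p)^{k-1}\}$. Then $E^\delta=\prod_{\p\mid\n}(1-\delta_\p V_\p)E$ is an eigenform of level $\m\n$, with $c(\p,E^\delta)=c(\p,E)-\delta_\p$. Define ideals of $R$ by
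\[\ee_\p=\begin{cases}(\theta(\p)-1)&\text{if }\delta_\p=\eta(\p),\\(\theta(\p)-1,\ N(\p)-1)&\text{otherwise.}\end{cases}\]

\subsection{Hida families}
Let $Z$ be the ray class group of $F$ of modulus $\m l^\infty$, and let $\GG=Z\times(\OO\otimes\Z_l)^\times$. This group acts on nearly ordinary forms through the centre and the matrices $\diag(y,1)$. Write $\GG=\Delta\times W$, with $\Delta$ finite and $W\cong\Z_l^{d+s}$, where $s-1$ is the Leopoldt defect. If $F\neq\Q$ there is a unit of infinite order, so
\begin{equation}\label{eq:s}s\leq d-1.\end{equation}

We use the following theorem of Hida \cite{Hida88}, \cite[\S2]{Hida89}.
\begin{itemize}
\item[(H)] For $\D\mid\n$, the universal nearly ordinary cuspidal Hecke algebra of tame level $K_1(\m)\cap K_0(\D)$ is an $R[[\GG]]$-algebra, finite and torsion free over $R[[W]]$. Let $\mathbf w$ be an arithmetic character of $\GG$ of weight at least two. After inverting $l$, the fibre at $\mathbf w$ is the Hecke algebra of the space of classical nearly ordinary cusp forms of weight $\mathbf w$. The dimension of this space depends only on $\mathbf w|_\Delta$.
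\end{itemize}
Let $\mathbf w_k(t,y)=\phi\chi^{k-2}(t)$ and $\kappa=\mathbf w_k|_\Delta$. Since $k\geq3$, the forms of weight $\mathbf w_k$ are the $l$-stabilisations of the ordinary forms in $S_k(\m\D,\phi)$. Note that $\mathbf w_{k'}|_\Delta=\kappa$ if $k'\equiv k\bmod2(l-1)$.

Consider the nearly ordinary cuspidal representations of weight two and tame level $K_1(\m)\cap K_0(\n)$ for which $\Delta$ acts by $\kappa$, $T_\q\equiv c(\q,E)$ for $\q\nmid l\m\n$, and $U_v\equiv\eta(v)$ for $v\mid l$. Each has prime-to-$l$ conductor $\m\D$ for some $\D\mid\n$. Let $\TT\subseteq\prod\overline\Z_l$ be the $R[[\GG]]$-algebra generated by these $T_\q$ and $U_v$. It is zero or local, and it is finite over $R[[W]]$. Let $\TT_\D$ be its quotient corresponding to conductor exactly $\m\D$.

By the Cebotarev theorem, traces and determinants of the Galois representations give continuous maps $\tr,\det:G_F\to\TT$, and finitely many $T_\q$ may be omitted from the generators. Put
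\[t(g)=\tr(g)^2-(1+\chi(g))^2\chi(g)^{-1}\det(g),\qquad t_\q=t(\Frob_\q)\quad(\q\nmid l\m).\]
Thus $t(g)$ vanishes at a point exactly when the eigenvalues of $g$ there have ratio $\chi(g)^{\pm1}$.

\begin{lem}\label{lem:hida}
Every irreducible component of $\Spec\TT_\D$ is finite and surjective over $\Spec R[[W]]$, and all its arithmetic points have prime-to-$l$ conductor $\m\D$. If $k'\geq3$ and $\mathbf w_{k'}|_\Delta=\kappa$, the points of $\TT_\D$ of weight $\mathbf w_{k'}$ are exactly the newforms in $S_{k'}(\m\D,\phi)$ satisfying the congruence.
\end{lem}

\begin{proof}
Consider the subalgebra of Hida's algebra of level $\m\n$ generated by the same operators. By (H), each component of its spectrum is finite and surjective over $\Spec R[[W]]$, and the points of weight two are dense in it. The character of $\Delta$ and the residual eigenvalues are constant on it. So it suffices to show that the conductor is constant on its arithmetic points.

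Let $\p\mid\n$. If the points ramified at $\p$ are dense, then $t_\p$ vanishes on the component. No arithmetic point is then unramified at $\p$, since local components of cusp forms are generic. Otherwise the component comes from level $\m\n\p^{-1}$, and by (H) all its arithmetic points are unramified at $\p$.
\end{proof}

Finally, let $\sigma$ lie in the inertia group $I_v$ at $v\mid l$, and let $u\in\OO_v^\times$ correspond to it under suitably normalised class field theory. Put $a_1(\sigma)=\diag(1,u)$, $a_2(\sigma)=\diag(u,1)$ and $\langle\sigma\rangle=a_1(\sigma)a_2(\sigma)^{-1}$. For a nearly ordinary $\pi$ of weight two, \cite[Theorem 2]{Wiles} gives, after twisting,
\begin{equation}\label{eq:ord}
\rho_\pi|_{I_v}\sim\begin{pmatrix}\chi a_1&*\\0&a_2\end{pmatrix},
\end{equation}
where $a_i$ stands for its eigenvalue on the ordinary line of $\pi_v$. If $\pi_v$ is special then $\langle\sigma\rangle$ acts trivially on this line.

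\section{Constant term formulae}

For a function $C$ on $G$, let $\val(C)$ be the fractional ideal generated by its values. Let $\osc(C)$ be the fractional ideal generated by the differences $C(g)-C(g')$ with $\det g=\det g'$. Put $\xi=\eta N^{-1}$, a character of $\A^\times$.

\begin{prop}\label{prop:const}
We have $\val(C_{E^\delta})=\LL\prod_{\p\mid\n}\ee_\p$. If $\m\neq\OO$, or if $\delta_\p=\eta(\p)$ for some $\p$, then $\osc(C_{E^\delta})=\val(C_{E^\delta})$. Otherwise
\begin{equation}\label{eq:osc}
\osc(C_{E^\delta})=\LL\Big(\w\prod_{\p\mid\n}\ee_\p+\sum_{\p\mid\n}(\theta(\p)-1)\prod_{\p'\mid\n\p^{-1}}\ee_{\p'}\Big).
\end{equation}
Moreover, $E'=\prod_{\q\mid\m}(1-c(\q,E)V_\q)E^\delta$ satisfies $\osc(C_{E'})=\osc(C_{E^\delta})$.
\end{prop}

\begin{proof}
The function $C_E$ is a $K_1(\m)$-invariant vector in the unnormalised induction of $(\xi,\psi N^{k-1})$ from the Borel subgroup. By uniqueness of new vectors \cite{Cass}, $C_E=c_0\prod_\q\Phi_\q$, where $\Phi_\q$ takes unit values on its support. Put $o_\q(g)=\ord_\q(g_{21}/g_{22})$. The support is everything if $\q\nmid\m$, it is $\{o_\q\geq\ord_\q\m\}$ if $\q\mid\mathfrak b$, and it is $\{o_\q\leq0\}$ if $\q\mid\mathfrak a$. Ozawa's formula (\cite{Ozawa}; see \cite[Corollary 3.3]{FR}) expresses the nonzero constant terms as $\LL$ times roots of unity, Gauss sums of conductor dividing $\m$, and norms of ideals prime to $l$. Hence $c_0R=\LL R$.

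For $\p\mid\n$, applying $1-\delta_\p V_\p$ multiplies $\Phi_\p(g)$ by $1-\delta_\p/\eta(\p)$ if $o_\p(g)>0$, and by $1-\delta_\p/(\psi(\p)N(\p)^k)$ otherwise. For the two choices of $\delta_\p$ these pairs of multipliers are
\[\big(0,\ 1-\theta(\p)^{-1}\big)\qquad\text{and}\qquad\big(1-\theta(\p)N(\p)^{-1},\ 1-N(\p)^{-1}\big).\]
Each pair generates $\ee_\p$, which proves the first claim.

If $\m\neq\OO$ or some $\delta_\p=\eta(\p)$, then $C_{E^\delta}$ has a zero. By its transformation under the Borel subgroup it has a zero of every determinant, so $\osc=\val$. In the remaining case $\prod\Phi_\q(g)=\xi(\det g)\theta(\cc_g)$, where $\cc_g$ is the ideal generated by the bottom row of $g$. The determinant, the ideal $\cc_g$ and the $o_\p(g)$ can be chosen independently. Varying $\cc_g$ gives the first term of \eqref{eq:osc}, and varying one $o_\p$ gives the term indexed by $\p$.

Lastly, for $\q\mid\m$ the operator $V_\q$ shifts the support of $\Phi_\q$ by one unit of $o_\q$, and $c(\q,E)$ is a unit. So $(1-c(\q,E)V_\q)\Phi_\q$ is integral, takes a unit value, and still has a zero.
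\end{proof}

\begin{lem}\label{lem:inv}
Let $h$ be a form of weight $k$ and level prime to $l$. Suppose that $x\in\overline\Z_l$ divides all nonconstant coefficients of $h$ at all $\diag(y,1)$. Then the expansion of $h$ at $g$ modulo $x$ depends only on $\det g$. In particular $\osc(C_h)\subseteq(x)$.
\end{lem}

\begin{proof}
Let $u\in G$ be upper unipotent. At $\diag(y,1)$, translation by $u$ fixes the constant term and multiplies the other coefficients by roots of unity. By the $q$-expansion principle, $uh-h$ is $x$ times an integral form. So the class of $h$ modulo $x$ times the integral forms is fixed by all such $u$, and also by an open subgroup. The group that these generate contains $\SL_2(\A)$.
\end{proof}

\section{$l$-adic Hilbert modular forms}

In this section we replace $R$ by the completion of its maximal unramified extension. This faithfully flat extension does not affect the index of an ideal in a Hecke algebra.

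\subsection{The ordinary locus}
Choose a sufficiently small normal open subgroup of $K_0(\m\n)\subset G$. Let $X/R$ be the minimal compactification of the Deligne--Pappas model at this level. We use the following facts, valid for every $l$ \cite{Chai,DP,Diamond,Silliman}. The scheme $X$ is flat and projective, and its connected components have integral special fibres. It carries an ample line bundle $\omega$, and the sections of $\omega^k$ are the integral forms of weight $k$. The completion of $\omega^k$ at a cusp is the module of formal expansions invariant under the units stabilising that cusp.

The group $\A^\times K_0(\m\n)$ acts on $(X,\omega^k)$. Twist this action by the inverse of the character through which it acts on $M_k(\m\n,\phi)$. We obtain an action of a finite group $\Gamma$, whose invariant sections are the integral forms in $M_k(\m\n,\phi)$.

For each $a\geq1$ there is a lift $A$ of a power of the Hasse invariant, of level one and trivial character, whose expansions are all $1$ modulo $l^a$ \cite[Theorem 3]{Silliman}. We may take its weight divisible by $2(l-1)$. The scheme $X[1/A]$ is affine, and its special fibre is the ordinary locus. Let $\mathcal M$ be the $l$-adic completion of $H^0(X[1/A],\omega^k)^\Gamma$. An element of $\mathcal M[1/l]$ with integral expansions lies in $\mathcal M$.

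The module $\mathcal M$ is finite over the completed ring of $\Gamma$-invariant functions. The maximal ideals of this ring are the orbits of closed points $y$ of the ordinary locus. Since completion is flat, it commutes with taking invariants, so
\begin{equation}\label{eq:local}
\widehat{\mathcal M}_y=(\omega^k\otimes\widehat\OO_{X,y})^{\Gamma_y}.
\end{equation}
This holds even when $l$ divides $|\Gamma|$.

\begin{lem}\label{lem:const}
If $h\in\mathcal M[1/l]$ has integral constant terms, then some element of $\mathcal M$ has the same constant terms.
\end{lem}

\begin{proof}
It suffices to show that $\mathcal M$ surjects onto the invariant sections of $\omega^k$ over the cusps. This may be checked after completion at a cusp $y$. There the constant expansions give a $\Gamma_y$-equivariant splitting of the constant term map, and we conclude by \eqref{eq:local}.
\end{proof}

\subsection{Hasse invariants}
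Let $K/F$ be a CM quadratic extension. A CM type $\Sigma$ is \emph{ordinary} if $\Sigma$ and its conjugate induce disjoint sets of $l$-adic places. The primes above $l$ then split in $K$, and $\gamma^\Sigma=\prod_{\tau\in\Sigma}\tau(\gamma)$ lies in $\Q_l$ for $\gamma\in K$.

\begin{define}
The data are \emph{obstructed} if $l=2$, $\m=\OO$, and there exist a CM quadratic extension $K/F$ split at all primes dividing $2\n$, an ordinary CM type $\Sigma$, an element $\gamma\in K^\times$ and a fractional ideal $\cc$ of $F$ prime to $2$, such that
\[\gamma\OO_K=\cc\OO_K\qquad\text{and}\qquad(\gamma^\Sigma)^k\neq\theta(\cc).\]
\end{define}

Suppose that $\m=\OO$, $\gamma\OO_K=\cc\OO_K$ and $\Sigma$ is ordinary. Then $\gamma/\bar\gamma$ is a root of unity, so $\gamma^\Sigma/N(\cc)$ is a root of unity in $\Q_l$. Also $\cc^2$ is narrowly principal, so $\eta^{-1}\psi(\cc)=\phi(\cc)=\pm1$. Hence
\begin{equation}\label{eq:eps}
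(\gamma^\Sigma)^k/\theta(\cc)\quad\text{is a root of unity in }\Q_l.
\end{equation}
The same computation shows that $\eta=\psi=1$ is never obstructed, since $k$ is then even.

\begin{lem}\label{lem:hasse}
Let $\m=\OO$. If the data are not obstructed, there is $H\in\mathcal M$ whose expansion at each $g$ is congruent to the constant $\xi(\det g)$ modulo $\w$. If they are obstructed, no form in $M_k(\n,\phi)$ has expansions congruent to these constants modulo $\Lambda$.
\end{lem}

\begin{proof}
We first compute the action of stabilisers. Suppose that a nonscalar $\gamma\in\GL_2^+(\OO_{(l)})$ fixes $z$, and that $g^{-1}\gamma g\in tK_0(\n)$, where $t\in\A^\times$ has ideal $\cc$. Then $K=F(\gamma)$ is CM, $\gamma\OO_K=\cc\OO_K$, and $N(\gamma_{21}z+\gamma_{22})=\gamma^\Sigma$, where $\Sigma$ is the CM type of the point up to conjugation. By \eqref{eq:aut}, the corresponding element of $\Gamma$ acts on the fibre of $\omega^k$ at $(z,g)$ by the number \eqref{eq:eps}.

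Suppose the data are obstructed. Embed $K$ in $M_2(F)$ so that its fixed point $z$ has type $\Sigma$ and $\OO_K$ is integral at $l$. As the primes dividing $\n$ split, we can choose $g$ with $g^{-1}\gamma g\in\A^\times K_0(\n)$. Every form in $M_k(\n,\phi)$ then vanishes at $(z,g)$, a point with ordinary reduction. But since $l=2$, a form with the stated expansions would reduce on each component to a nonzero multiple of the $k$th power of the Hasse invariant. This is a contradiction.

Now suppose the data are not obstructed. We may assume $\w\subseteq\Lambda$. Over the formal ordinary locus, $\omega=\mathcal T\otimes_{\Z_l}\OO_X$. Here $\mathcal T$ is the rank one \'etale local system given by the determinant of the character group of the multiplicative part of the $l$-divisible group. Its monodromy lies in $N((\OO\otimes\Z_l)^\times)$. For totally positive $a\in\OO_{(l)}^\times$ we have $N(a)^k=\theta(a\OO)\equiv1\bmod\w$. Such $a$ are dense, so $\mathcal T^k\otimes R/\w$ is constant on each component. Its sections have constant expansions.

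The components of the prime-to-$l$ tower are indexed by the determinant, modulo totally positive elements of $\OO_{(l)}^\times$. The group $\SL_2(\A)$ preserves each component and has no nontrivial characters, so it fixes these sections. As $\xi(a)=N(a)^{-1}$ for $a$ as above, in agreement with \eqref{eq:aut}, there is a section $\overline H$ with expansions $\xi(\det g)$. It is $\Gamma$-invariant because $\xi^2\equiv\phi N^{k-2}\bmod\w$.

Whether $\overline H$ lies in the image of $\mathcal M$ can be checked on the completions \eqref{eq:local}. So it suffices to show that the character $\epsilon_y$ of $\Gamma_y$ on $\mathcal T^k_y\otimes R$ is trivial for every $y$. At a cusp this holds because $C_E$ vanishes nowhere. At any other point, $\Gamma_y$ fixes the canonical lift of $y$, so the nontrivial values of $\epsilon_y$ have the form \eqref{eq:eps} with $\Sigma$ ordinary. They are also $1$ modulo $\w$, because $\overline H$ is invariant. A nontrivial value therefore forces $l=2$ and equals $-1$. Replacing $\gamma$ by an odd power, we may assume that $\gamma/\bar\gamma\neq1$ has $2$-power order. For $\p\mid\n$, the matrix $t^{-1}g^{-1}\gamma g$ is then triangular with distinct eigenvalues modulo $\p$, so $\p$ splits in $K$. The data would thus be obstructed.
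\end{proof}

\subsection{Returning to weight $k$}

\begin{lem}\label{lem:return}
Let $0\neq x\in R$. If a cuspidal element of $\mathcal M$ has coefficients congruent to $c(\cc,E^\delta)$ modulo $x$ for all nonzero ideals $\cc$, then so does some $f\in S_k(\m\n,\phi;R)$.
\end{lem}

\begin{proof}
Write $S_j=S_j(\m\n,\phi;R)$, regarded as a module of families of coefficients, and take $A\equiv1\bmod x$. By exactness of completion, the given element is congruent modulo $x$ to an invariant cuspidal section over $X[1/A]$. Multiplying by a power of $A$ gives an element of $S_{k'}$ congruent to $E^\delta$, with $k'\equiv k\bmod2(l-1)$. The same power of $A$ shows that $S_k\subseteq S_{k'}$ modulo $x$.

Let $e=\lim(\prod_{v\mid l}U_v)^{n!}$. On the ordinary part $S_k^{\ord}$, let $\alpha_v$ be the unit root and $\beta_v$ the other root of $Y^2-T_vY+\phi(v)N(v)^{k-1}$ in the Hecke algebra. Put $\mathrm{st}=\prod_{v\mid l}(1-V_v\beta_v)$. From $T_v=U_v+\phi(v)N(v)^{k-1}V_v$ we get $U_v\,\mathrm{st}=\mathrm{st}\,\alpha_v$ and $eS_k=\mathrm{st}(S_k^{\ord})$. Since $\mathrm{st}\equiv1\bmod\Lambda$, the reduction of $eS_k$ modulo $x$ is free over $R/x$, of the same rank as $S_k^{\ord}$. The same holds in weight $k'$, and the ranks agree by (H). Hence $eS_k=eS_{k'}$ modulo $x$.

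Put $\mathrm{st}_E=\prod_{v\mid l}(1-\psi(v)N(v)^{k-1}V_v)$. Then $eE^\delta$ is a unit multiple of $\mathrm{st}_E(E^\delta)$, so $\mathrm{st}_E(E^\delta)\equiv\mathrm{st}(f)\bmod x$ for some $f\in S_k^{\ord}$. Applying $U_v$ gives $\alpha_vf\equiv\eta(v)f$, and so $\beta_vf\equiv\psi(v)N(v)^{k-1}f$. Thus $\mathrm{st}_E(f)\equiv\mathrm{st}_E(E^\delta)$. As $\mathrm{st}_E$ is injective modulo $x$, we are done.
\end{proof}

\section{Level raising}

\begin{define}\label{def:exc}
A CM quadratic extension $K/F$ is \emph{$l$-elliptic} if it contains $\mu_l$, is unramified at all finite places, and is split at all places above $l$. The data are \emph{exceptional} if $\theta\equiv1\bmod\Lambda$ and there is an $l$-elliptic extension in which every prime dividing $\m$ splits.
\end{define}

An $l$-elliptic extension can exist only if both $d$ and the narrow class number are even. For odd $l$ it also requires $l-1$ to divide every ramification index above $l$. In particular, the data are never exceptional under the hypotheses of \cite{FR}.

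\begin{prop}\label{prop:raise}
Let $F\neq\Q$ and $\D\p\mid\n$. Let $\mathfrak Q\in\Spec\TT_\D\subseteq\Spec\TT$ contain $t_\p$. Assume that the data are not exceptional, or that $l\notin\mathfrak Q$. Then $\mathfrak Q\in\Spec\TT_{\D\p}$.
\end{prop}

The proof occupies this section. Choose $P\subseteq\mathfrak Q$ in $\Spec\TT_\D$, minimal among the primes containing $t_\p$. By Lemma \ref{lem:hida} and Krull's theorem, $\dim\TT/P\geq d+s$. It suffices to show that $P\in\Spec\TT_{\D\p}$.

\subsection{The Galois representation at $P$}

\begin{lem}\label{lem:generic}
There exist $b_1,b_2\in\TT[G_F]$, a place $v\mid l$, an element $\sigma\in I_v$, and infinitely many primes $\q$, such that
\[z=\det(b_1b_2-b_2b_1)\cdot\big(\chi(\sigma)a_1(\sigma)-a_2(\sigma)\big)\cdot(\langle\sigma\rangle-1)\cdot t_\q\ \notin P.\]
\end{lem}

\begin{proof}
Let $\rho_P$ be the semisimple representation with the given trace and determinant, over an algebraic closure of the fraction field of $\TT/P$. Suppose that $\rho_P=\xi_1\oplus\xi_2$. The $\xi_i$ are continuous characters with values in a finite extension $T'$ of $\TT/P$. Let $\mathcal A$ be the Galois group of the maximal abelian pro-$l$ extension of $F$ unramified outside $l\m\n\infty$; it has rank $s$. The pro-$l$ parts of the $\xi_i$ give a map $R[[\mathcal A\times\mathcal A]]\to T'$. By \eqref{eq:ord} and the formula for the determinant, its image contains that of $R[[\GG]]$, so $T'$ is finite over it.

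The source has dimension $1+2s$. The relation $t_\p=0$ gives $(\xi_1/\xi_2)(\Frob_\p)=N(\p)^{\pm1}$. This equation is nontrivial on every component of the source, since $\Frob_\p$ has infinite order in $\mathcal A$. So $\dim\TT/P\leq2s<d+s$ by \eqref{eq:s}, a contradiction. Hence $\rho_P$ is irreducible, and there are $b_1,b_2$ whose commutator is invertible in $\rho_P$.

Next, the elements $\langle\sigma\rangle$, for all $v$ and $\sigma$, generate a subgroup of $\GG$ of rank $d$. If all of them mapped into the image of $\Z_l$ in $\TT/P$, we would have $\dim\TT/P\leq1+s<d+s$. So some $\langle\sigma\rangle$ does not. The eigenvalues of $\rho_P(\sigma)$ have ratio $\chi(\sigma)\langle\sigma\rangle$. Thus the second and third factors of $z$ lie outside $P$, and so does $t(\sigma)$. By the Cebotarev theorem, $t_\q\notin P$ for infinitely many $\q$.
\end{proof}

\subsection{Quaternionic modules}
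If $\theta\equiv1\bmod\Lambda$, put $\rr=\OO$. Otherwise, for each of the finitely many $l$-elliptic fields $K$, choose a prime $\rr_K\nmid l\m\n$ which is inert in $K$ and has $\theta(\rr_K)\not\equiv1$. This is possible because $G_F\setminus G_K$ generates $G_F$. Let $\rr$ be the least common multiple of the $\rr_K$. Since $N(\rr_K)^2\equiv1\bmod l$, each $t_{\rr_K}$ is a unit. So every form congruent to $E$ with a $K_0(\rr)$-fixed vector is unramified at $\rr$. In Lemma \ref{lem:generic} we take $\q\nmid l\m\n\rr$.

Let $B$ be the quaternion algebra of discriminant $\D$ which is split at exactly $i\in\{0,1\}$ real places, with $i$ determined by parity. It is a division algebra, since $F\neq\Q$. Let $X_r$ be the associated finite set or compact Shimura curve, with level $K_1(\m)\cap K_0(\rr)$ away from $l$, and upper unipotent level modulo $l^r$ at $l$. Let $X_r'$ have additional level $K_0(\p)$. We take $r\geq r_0$ with $r_0$ large, so that these levels are neat. The group $\GG$ acts on $X_r$ and $X'_r$ through $\GG_r=\GG/W_r$, where $W_r\subseteq W$ is the image of the diagonal matrices congruent to $1$ modulo $l^r$.

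Let $e$ be the idempotent attached to $U_l$, and let $e^*$ be its transpose for Poincar\'e duality. On the image of $e^*$ we always let Hecke operators and $\GG$ act through their transposes. The degree of $U_l$ is divisible by $l$. So $e$ and $e^*$ kill functions factoring through the reduced norm, and when $i=1$ they kill $H^0$ and $H^2$.

\begin{lem}\label{lem:proj}
The number of generators of $eH^i(X_r,R)$ over $R[[\GG]]$ is bounded independently of $r$. If the data are not exceptional, then $eH^i(X_r,R)$ is projective over $R[\Delta]$.
\end{lem}

\begin{proof}
Suppose that a subgroup $\Pi\subseteq\GG_r$ acts with stabilisers of order prime to $l$. The cochain complex is then perfect over $R[\Pi]$. The direct summand cut out by $e$ has cohomology only in degree $i$, even modulo $\Lambda$. Hence $eH^i(X_r,R)$ is $R$-free and of finite projective dimension over $R[\Pi]$, so it is projective.

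This applies to the $l$-group $W_{r_0}/W_r$, which acts freely. So $eH^i(X_r,R)$ is free over its group ring. The rank is that of $eH^i(X_{r_0},R)$, because an ordinary vector fixed by $W_{r_0}$ has level $l^{r_0}$. This proves the first claim.

Now suppose that a stabiliser in $\GG_r$ has order divisible by $l$. Then some $\gamma\in B^\times$ of order $l$ modulo $F^\times$ is conjugate, up to a central idele, into $K_0(\m\rr l^r)$. The field $K=F(\gamma)$ is CM, and $\gamma/\bar\gamma$ is a primitive $l$th root of unity. At a prime dividing $\m\rr$, the normalised matrix is triangular with distinct eigenvalues modulo that prime, so the prime splits in $K$. By Hensel's lemma the primes above $l$ also split, as $r_0$ is large. If $l$ is odd then $K=F(\mu_l)$. If $l=2$ then $\gamma^2\in F$ generates the square of an ideal. In both cases $K$ is unramified away from $l$. So $K$ is $l$-elliptic and split at $\m\rr$. For data that are not exceptional, this contradicts Definition \ref{def:exc} or the choice of $\rr$.
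\end{proof}

Let $M_r$ be the localisation of $eH^i(X_r,R)$ at the maximal ideal given by $E$, and put
\[L_r=\Big(\sum_{x\in\Delta}\kappa(x)^{-1}x\Big)M_r.\]
Define $L'_r$ in the same way from $X'_r$. By the Jacquet--Langlands correspondence these are $\TT$-modules. The representations in $L_r$ have conductor $\m\D$ away from $l$, and those in $L_r'$ have conductor $\m\D$ or $\m\D\p$. The ideals $\mathrm{Ann}(L_r)$ decrease, with intersection $\ker(\TT\to\TT_\D)$.

Put $Q=R[1/l]/R$. Put $c=1$ if the data are not exceptional, and $c=|\Delta|$ otherwise, so that $c\notin P$. By Lemma \ref{lem:proj},
\begin{equation}\label{eq:c}
c\text{ kills the kernel of }L_r\otimes Q\to eH^i(X_r,Q).
\end{equation}
Since $L_r$ is a quotient of $M_r$, duality also gives an injection
\begin{equation}\label{eq:dual}
\Hom(L_r,R)\otimes Q\hookrightarrow e^*H^i(X_r,Q).
\end{equation}

\subsection{A weak form of Ihara's lemma}
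Call a class in $H^i(X_r,Q)$ \emph{invariant} if its image in the direct limit over all levels away from $l$ is fixed by $\SL_2(F_\p)$. If $i=0$, an invariant class factors through the reduced norm by strong approximation, so it is killed by $e$ and $e^*$.

For $i=1$ we use the following results of Carayol \cite{Car1,Car2}.
\begin{itemize}
\item[(C1)] The curves with level $\GL_2(\OO_v)$ at $v$, and small enough level elsewhere, have smooth proper models. The transition maps are finite \'etale, and the Hecke action away from $v$ extends to these models.
\item[(C2)] The $\pi$-part of $H^1$ is a sum of copies of a twist of $\rho_\pi$. It has nonzero monodromy at $v$ exactly when $\pi_v$ is special. If $\pi_v$ is a principal series, the $\pi$-part comes from the cohomology of the special fibre of the model obtained by normalising the smooth model in the curve.
\end{itemize}
The twist in (C2) is by fixed powers of $\chi$ and of the central character. On the images of $e$ and $e^*$ we normalise the Galois action so as to remove it.

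\begin{lem}\label{lem:ihara}
Let $i=1$. The operator $(\sigma-\chi(\sigma)a_1(\sigma))\,t_\q\,(\langle\sigma\rangle-1)$ kills every invariant class in $eH^1(X_r,Q)$ and in $e^*H^1(X_r,Q)$.
\end{lem}

\begin{proof}
The two cases are identical, so we treat $e$. We may use coefficients $\Q_l/\Z_l$. We may also shrink the level away from $l\p\q$. Indeed, the kernel of pullback to a Galois cover is $H^1$ of the covering group with values in $H^0$, and $e$ kills this.

\emph{Step 1: the models.} By Chevalley's theorem on congruence subgroups of units, we can arrange that every unit lying in the level away from $l$ is $1$ modulo $l^r$. The tower of covers of our curve at levels away from $l$ is then pulled back from the tower in (C1). Hence the stable models at $v$ form a tower with finite \'etale transition maps, which maps equivariantly to the smooth tower. Call a component of a stable special fibre \emph{horizontal} if it dominates a component of the smooth special fibre, and \emph{vertical} otherwise.

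\emph{Step 2: horizontal components.} The groups $\SL_2(F_\p)$ and $\SL_2(F_\q)$ are perfect and have no proper subgroup of finite index. They fix each connected component of the limit of the tower. Such a component contains finitely many horizontal components, because the degree over the smooth tower is bounded. So the two groups fix each of these. Let $\mathbf F$ be the function field of one of them. It is a separable algebraic extension of a function field in one variable over $\overline{\mathbb F}_l$, and $\SL_2(F_\p)$ acts nontrivially on it, as it does on the smooth tower.

If $\SL_2(F_\p)$ fixed a nonconstant element, then all of $\mathbf F$ would be algebraic over the fixed field. Every orbit would then be finite, hence trivial, which is impossible. So the invariant differentials of $\mathbf F$ form a space of dimension at most one, and $\SL_2(F_\q)$ acts trivially on it.

Let $\mathcal P$ be the direct limit of the groups $\mathrm{Pic}[l^\infty]$ of the corresponding normalised components. The map $\mathrm{dlog}$ embeds $\mathrm{Pic}[l]$ into the differentials. So the transition maps defining $\mathcal P$ are injective, and $\SL_2(F_\q)$ acts trivially on $\mathcal P^{\SL_2(F_\p)}[l]$. Being perfect, it acts trivially on all of $\mathcal P^{\SL_2(F_\p)}$. Finally, $t_\q$ kills any vector fixed by both $\GL_2(\OO_\q)$ and $\SL_2(F_\q)$, because $T_\q$ acts on it as $(N(\q)+1)\diag(\varpi_\q,1)$. Thus $t_\q$ kills every invariant line bundle of $l$-power order on the union of the normalised horizontal components.

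\emph{Step 3: vertical components.} Let $J_{\mathrm{vert}}$ be the product of the Jacobians of the normalised vertical components. By (C2), a representation that is special at $v$ does not occur in the abelian part of the reduction. A principal series does not occur in $J_{\mathrm{vert}}$ either, since vertical components are contracted in the normalised model. So every Hecke eigensystem of $J_{\mathrm{vert}}$ is supercuspidal at $v$. By strong multiplicity one, none of them is nearly ordinary.

\emph{Step 4: conclusion.} Let $T$ be the $l$-adic Tate module of the Jacobian, and identify $H^1$ with $T\otimes\Q_l/\Z_l$. Let $T^+\subseteq T^f\subseteq T$ be the Tate modules of the connected part and of the finite part, taken in its semiabelian model. By (C2), only representations special at $v$ occur in $T/T^f$. Hence $(\langle\sigma\rangle-1)eT\subseteq eT^f$.

Let $x$ be an invariant class. Then $x'=(\langle\sigma\rangle-1)x$ lies in $eT^f\otimes\Q_l/\Z_l$, so it extends uniquely to a line bundle of multidegree zero on the stable model. By Step 3 the Hecke equivariant map $eT^f\to T_l(J_{\mathrm{vert}}(\overline{\mathbb F}_l))$ is zero. Together with Step 2, this shows that $t_\q x'$ is trivial on every normalised component. A torus in characteristic $l$ has no points of order $l$, so $t_\q x'$ has trivial reduction. That is, $t_\q x'\in eT^+\otimes\Q_l/\Z_l$.

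The representation $T^+[1/l]$ has no nonzero potentially unramified quotient. By \eqref{eq:ord}, $\sigma$ therefore acts on $eT^+$ as $\chi(\sigma)a_1(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:raise}]
We claim that $z$ kills the module $\mathcal K$ of invariant classes in the image of either of the maps \eqref{eq:c}, \eqref{eq:dual}. This is clear if $i=0$. If $i=1$, put $a=\sigma-\chi(\sigma)a_1(\sigma)$. By Lemma \ref{lem:ihara}, $a$ kills the $\TT[G_F]$-module $\mathcal K'=t_\q(\langle\sigma\rangle-1)\mathcal K$. For $b\in\TT[G_F]$, the identity
\[ab+ba=\tr(a)b+\tr(b)a+\tr(ab)-\tr(a)\tr(b)\]
holds on $L_r$ and on its dual, since it holds for $2\times2$ matrices. Hence $\tr(a)b$ acts on $\mathcal K'$ as an element of $\TT$. So $\tr(a)(b_1b_2-b_2b_1)$ kills $\mathcal K'$. The square of $b_1b_2-b_2b_1$ acts as minus its determinant, and the claim follows.

Let $\alpha:L_r^2\to L_r'$ and $\beta:L_r'\to L_r^2$ be pullback and trace along the two degeneracy maps. The two maximal compact subgroups containing $K_0(\p)$ generate a group containing $\SL_2(F_\p)$. So both entries of a pair of classes killed by pullback are invariant. By the claim and \eqref{eq:c}, $cz$ kills $\ker(\alpha\otimes Q)$, and hence the torsion of $\operatorname{coker}\alpha$. The transpose of $\beta$ is again pullback, so by \eqref{eq:dual}, $z$ kills $\operatorname{coker}\beta$.

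Suppose that $P\notin\Spec\TT_{\D\p}$, and choose $y\in\ker(\TT\to\TT_{\D\p})$ outside $P$. Then $y\operatorname{coker}\alpha$ is torsion. So $x=cz^2y\notin P$ satisfies $xL_r^2\subseteq\beta\alpha L_r^2$ for all $r$.

The map $\beta\alpha$ is given by a $2\times2$ matrix over $\TT$, independent of $r$. Its diagonal entries are $N(\p)+1$ and its determinant is a unit multiple of $t_\p\in P$. Choose a row vector over $\TT$ which annihilates this matrix modulo $P$ and has an entry $u\notin P$. Applying it gives $uxL_r\subseteq PL_r$.

By Lemma \ref{lem:proj} the modules $L_r$ have a bounded number $n$ of generators. The Cayley--Hamilton theorem gives $(ux)^n\in P+\mathrm{Ann}(L_r)$ for all $r$. Since $\TT$ is compact and $\bigcap_r\mathrm{Ann}(L_r)\subseteq P$, we get $(ux)^n\in P$. This is a contradiction.
\end{proof}

\section{Local origin congruences}

We keep the notation of Section 2. In particular $k\geq3$, and the only condition on $l$ is $l\nmid N(\m\n)$. Let $\mathbb T$ be the $R$-algebra generated by all the $T_\q$ on $S_k(\m\n,\phi)$, including those with $\q\mid l\m\n$. Let $I^\delta$ be the ideal generated by all $T_\q-c(\q,E^\delta)$, and write $\mathbb T/I^\delta=R/\J^\delta$.

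\begin{thm}\label{thm:modulus}
Let $F$ be any totally real field. If $\m\neq\OO$, or $\delta_\p=\eta(\p)$ for some $\p$, or the data are obstructed, then
\[\J^\delta=\LL\prod_{\p\mid\n}\ee_\p.\]
In all other cases $\J^\delta$ is the ideal \eqref{eq:osc}.
\end{thm}

\begin{proof}
By duality, $\J^\delta\subseteq(x)$ if and only if some $f\in S_k(\m\n,\phi;R)$ has $c(\cc,f)\equiv c(\cc,E^\delta)\bmod x$ for all $\cc$. Write $C=C_{E^\delta}$ and $c_1=C(1)$. By Proposition \ref{prop:const}, we must show that $\J^\delta=\val(C)$ if the data are obstructed, and that $\J^\delta=\osc(C)$ otherwise.

Let $x$ generate $\J^\delta$, and take such an $f$. Lemma \ref{lem:inv}, applied to $h=E^\delta-f$, gives $\osc(C)\subseteq\J^\delta$. Suppose the data are obstructed. The same lemma shows that the expansion of $h$ at $g$ is $c_1\xi(\det g)$ modulo $x$. If $c_1\notin(x)$, then $h/c_1$ contradicts Lemma \ref{lem:hasse}. Hence $\val(C)=(c_1)+\osc(C)\subseteq\J^\delta$. In all cases, the asserted ideal is contained in $\J^\delta$, and in particular it is integral.

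Now let $x$ generate the asserted ideal. If $(x)=\val(C)$, put $h=E^\delta$. Otherwise $\m=\OO$ and the data are not obstructed. We then put $h=E^\delta-c_1H$, with $H$ as in Lemma \ref{lem:hasse}, and note that $c_1\w\subseteq(x)$ by \eqref{eq:osc}. In both cases the constant terms of $h$ lie in $(x)$, and its coefficients $c(\cc,h)$ agree with those of $E^\delta$ modulo $x$. By Lemma \ref{lem:const} there is $h'\in\mathcal M$ such that $h-xh'$ is cuspidal. Lemma \ref{lem:return} now gives $\J^\delta\subseteq(x)$.
\end{proof}

\begin{cor}\label{cor:new}
Let $\n=\p$ and $\delta_\p=\eta(\p)$. Let $R/\J^{\mathrm{new}}$ be the quotient of the new Hecke algebra by the image of $I^\delta$. If $\m\neq\OO$ or $\w=R$, then
\[\J^{\mathrm{new}}=\big(\eta(\p)-\psi(\p)N(\p)^k\big).\]
In all cases $\w\J^{\mathrm{new}}\subseteq(\theta(\p)-1)\subseteq\J^{\mathrm{new}}$.
\end{cor}

\begin{proof}
On newforms $T_\p^2=\phi(\p)N(\p)^{k-2}$, which gives $\theta(\p)-1\in\J^{\mathrm{new}}$. Define $\J^{\mathrm{old}}$ similarly, and let $\J_0$ be the modulus in level $\m$. On the old space $T_\p$ is invertible, and the level $\m$ operator at $\p$ is $T_\p+\phi(\p)N(\p)^{k-1}T_\p^{-1}$. Hence $\J_0\subseteq\J^{\mathrm{old}}$. The kernels of the old and new quotients of $\mathbb T$ have product zero, so
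\[\J_0\J^{\mathrm{new}}\subseteq\J^{\mathrm{old}}\J^{\mathrm{new}}\subseteq\J^\delta=\LL(\theta(\p)-1)R.\]
By Theorem \ref{thm:modulus}, $\J_0\supseteq\LL\w$, and $\J_0=\LL R$ if $\m\neq\OO$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\n\neq\OO$, and consider the conditions
\begin{enumerate}
\item $\ord_\Lambda\big(2^{-d}L(\eta^{-1}\psi,1-k)\prod_{\p\mid\n}(\eta(\p)-\psi(\p)N(\p)^k)\big)>0$,
\item $\Lambda\mid(\eta(\p)-\psi(\p)N(\p)^k)(\eta(\p)-\psi(\p)N(\p)^{k-2})$ for every $\p\mid\n$.
\end{enumerate}
Some eigenform in $S_k(\m\n,\phi)$ satisfies the congruence if and only if (1) holds. If a newform in $S_k(\m\n,\phi)$ satisfies it, then (1) and (2) hold.

Conversely, let $F\neq\Q$. Then (1) and (2) imply that a newform in $S_k(\m\n,\phi)$ satisfies the congruence, in each of the following cases:
\begin{enumerate}
\item[(a)] the data are not exceptional;
\item[(b)] $\eta=\psi=1$ and $\n$ is not prime;
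\item[(c)] $\n=\p$ is prime, and either $\m\neq\OO$ or $(\theta(\p)-1)\neq\w$.
\end{enumerate}
\end{thm}

For $\eta=\psi=1$ we have $\w=w_k(F)R$. So the two theorems of the introduction are special cases of Theorems \ref{thm:main} and \ref{thm:modulus}.

\subsection{Necessary conditions}
\begin{proof}
Suppose that an eigenform satisfies the congruence, and let $f$ be the associated newform, of level $\m\D$. By the Cebotarev and Brauer--Nesbitt theorems, $\bar\rho_f^{\,ss}=\bar\eta\oplus\bar\psi\bar\chi^{k-1}$. For $\p\mid\D$ this gives
\[\{c(\p,f),\,N(\p)c(\p,f)\}\equiv\{\eta(\p),\,\psi(\p)N(\p)^{k-1}\}\bmod\Lambda.\]
If $\D=\n$, this proves (2).

Now stabilise $f$ at the primes dividing $\n\D^{-1}$. For a suitable $\delta$ we then have $c(\p,f)\equiv c(\p,E^\delta)$ for all $\p\mid\n$. Put $f'=\prod_{\q\mid\m}(1-c(\q,f)V_\q)f$. Then $c(\cc,f')\equiv c(\cc,E')$ for every $\cc$. Lemma \ref{lem:inv} and Proposition \ref{prop:const} give $\osc(C_{E^\delta})\subseteq\Lambda$. Since $\n\neq\OO$, this ideal contains $\LL\prod_{\p\mid\n}(\theta(\p)-1)$ in every case of Proposition \ref{prop:const}. This proves (1).
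\end{proof}

\subsection{Sufficient conditions}
\begin{proof}
Assume (1), and take $\delta_\p=\eta(\p)$ for all $\p$. By Theorem \ref{thm:modulus}, $I^\delta$ lies in a maximal ideal of $\mathbb T$. A minimal prime below it gives an eigenform satisfying the congruence.

Now assume also that (2) holds and $F\neq\Q$. By Lemma \ref{lem:hida}, $\TT_\D\neq0$ for some $\D$, and we must show that $\TT_\n\neq0$.

(a) Modulo the maximal ideal of $\TT$, the element $t_\p$ is the product appearing in (2). Apply Proposition \ref{prop:raise} to the maximal ideal, adding the primes of $\n\D^{-1}$ one at a time.

In the other two cases we may assume that the data are exceptional, so that $\theta\equiv1\bmod\Lambda$.

(b) Here $k$ is even and $\chi^k\equiv1\bmod l$, so $\chi^k|_\Delta=1$. Thus $\mathbf w_{k_j}|_\Delta=\kappa$ for $k_j=2(l-1)l^j$, $j\geq1$. Let $\J_j$ be the modulus $\J^\delta$ in weight $k_j$. By Theorem \ref{thm:modulus} in prime level, $2^{-d}\zeta_F(1-k_j)(1-N(\p)^{k_j})$ is integral. Since $\n$ has a second prime factor, $l^j$ divides $\J_j$.

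Consider the Eisenstein component of the Hecke algebra of weight $k_j$. Its subalgebra generated by the $T_\q$ with $\q\nmid l\n$ and the unit roots $\alpha_v$ is reduced, so by Lemma \ref{lem:hida} it is a quotient of $\TT$. We obtain a homomorphism $\TT\to R/l^j$ sending $\tr$ to $1+\chi^{k_j-1}$ and $\det$ to $\chi^{k_j-1}$. For each $\p\mid\n$ it sends $t_\p$ to
\[(1-N(\p)^{k_j})(1-N(\p)^{k_j-2})=0.\]
Hence $l$ is not nilpotent in $\TT/(t_\p:\p\mid\n)$. So some prime $\mathfrak Q$ contains every $t_\p$ but not $l$. It lies in some $\Spec\TT_\D$, and repeated use of Proposition \ref{prop:raise} puts it in $\Spec\TT_\n$.

(c) We have $\theta(\p)-1\in\w\subseteq\Lambda$. Under either hypothesis, Corollary \ref{cor:new} gives $\J^{\mathrm{new}}\subseteq\Lambda$.
\end{proof}

\subsection{A counterexample}

\begin{prop}\label{prop:example}
Let $F=\Q(\sqrt6)$, $k=4$, $l=3$ and $\eta=\psi=1$, and let $\n=\p_2$ be the prime above $2$. Then (1) and (2) hold, but no newform of level $\p_2$ and trivial character satisfies the congruence.
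\end{prop}

\begin{proof}
Siegel's formula gives $\zeta_F(-1)=1/2$ and $\zeta_F(-3)=87/20$. Since $N(\p_2)^4-1=15$, both conditions hold.

Suppose that the newform exists, so that $\TT_{\p_2}\neq0$. Here $\kappa=1$, so by Lemma \ref{lem:hida} the ring $\TT_{\p_2}$ has a point above the trivial character of $\GG$. This is a newform of weight two, trivial character and level $\p_2$ or $\p_2\p_3$, where $\p_3\mid3$. We show that there is none.

Take the totally definite quaternion algebra over $F$ which is unramified at all finite places. The field $F$ has class number one. By Eichler's formula \cite[V.2]{Vig}, an Eichler order of squarefree level $\mathfrak N$ has class number
\[h(\mathfrak N)=\frac14\prod_{\p\mid\mathfrak N}(N(\p)+1)+\frac12\sum_Sh_S\Big(1-\frac1{w_S}\Big)\prod_{\p\mid\mathfrak N}m_\p(S).\]
Here $S$ runs over the CM quadratic $\OO$-orders, $h_S$ is the class number, and $w_S=[S^\times:\OO^\times]$. We have $m_\p(S)=2$ if $\p$ splits or divides the conductor of $S$, and $m_\p(S)=0$ if $\p$ is inert and does not divide it.

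The fundamental unit is $\epsilon=(2+\sqrt6)^2/2$. The orders with $w_S>1$ are those containing a primitive cube root of unity, $\sqrt{-\epsilon}$ or $\sqrt{-1}$. They lie in $F(\sqrt{-3})=F(\sqrt{-2})$ and $F(\sqrt{-1})$, and are as follows.
\[\begin{array}{c|cccc|cc}
&\multicolumn{4}{c|}{F(\sqrt{-3})}&\multicolumn{2}{c}{F(\sqrt{-1})}\\\hline
\text{conductor}&\OO&\p_3&\p_2&\p_2^2&\OO&\p_2\\
h_S&1&1&1&2&2&2\\
w_S&6&3&2&2&4&2
\end{array}\]
In the first field $\p_2$ is inert and $\p_3$ splits. In the second $\p_3$ is inert. Therefore
\[h(\OO)=\tfrac14+\tfrac12\big(\tfrac56+\tfrac23+\tfrac12+1+\tfrac32+1\big)=3,\qquad h(\p_2\p_3)=3+\tfrac12\cdot4\cdot\big(\tfrac12+1\big)=6.\]
The narrow class number of $F$ is $2$. So the spaces of weight two cusp forms of levels $\OO$ and $\p_2\p_3$ have dimensions $1$ and $4$. The second space is thus spanned by oldforms from level one.
\end{proof}

Some questions remain. We do not have a criterion for exceptional data outside cases (b) and (c), and Proposition \ref{prop:example} shows that one must involve more than (1) and (2). Our level raising argument does not cover $F=\Q$, since it relies on \eqref{eq:s}. Finally, we know the exact modulus on the new quotient only in the situation of Corollary \ref{cor:new}.

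\end{document}
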